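\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}[1][2]{\mathbb{S}^{#1}}
\newcommand{\quat}{\mathcal{Q}_8}
\newcommand{\SO}{\operatorname{SO}(3)}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\newtheorem*{thm}{Theorem}

\newtheoremstyle{aside}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{aside}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Quaternion subgroups of the sphere braid groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
\emph{Let $n\geq 3$. We give an elementary proof of the theorem of Gon\c{c}alves and Guaschi that the quaternion group of order $8$ embeds in $B_n(\St)$ exactly when $n$ is even. For every even $n$, the copy that we construct lies in the commutator subgroup. The proof uses no classification of torsion elements or finite subgroups, and no calculation with braid words. The only fact about braid groups that it requires is that those of the plane have no element of order~$2$.}
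\end{abstract}

Artin's braid groups $B_n$~\cite{A} are the fundamental groups of the configuration spaces of the plane~\cite{FoN}, and this description makes sense for any connected surface $M$. Let $F_n(M)$ be the space of ordered $n$-tuples of distinct points of $M$, and let $D_n(M)$ be the space of $n$-point subsets of $M$, so that $F_n(M)\to D_n(M)$ is a covering. Then $B_n(M)=\pi_1(D_n(M),X)$ and $B_n=B_n(\R^2)$. Up to isomorphism, the choice of the basepoint $X$ does not matter. Following the strings of a braid defines an action of $B_n(M)$ on $X$. We write $\Gamma_2(G)$ for the commutator subgroup of a group $G$, and $[x,y]=xyx^{-1}y^{-1}$.

The groups $B_n$ are torsion free~\cite{FaN}, whereas $B_n(\St)$ has torsion for all $n\geq 2$~\cite{FvB}. R.~Brown asked whether the quaternion group $\quat=\{\pm1,\pm i,\pm j,\pm k\}$ occurs in $B_n(\St)$ (see~\cite{GG1}), and Thompson studied the case $n=4$~\cite{T}. Gon\c{c}alves and Guaschi settled the question in~\cite{GG1}. For $n\geq 3$, they showed that $\quat$ embeds in $B_n(\St)$ if $n$ is even, that it embeds in $\Gamma_2(B_n(\St))$ if $4$ divides $n$, and that it does not embed in $B_n(\St)$ if $n$ is odd. Their construction uses explicit braid words and properties of the full twist taken from~\cite{FvB,GVB}, and their treatment of odd $n$ rests on Murasugi's classification of the torsion elements up to conjugacy~\cite{M}. They later determined all of the finite subgroups of $B_n(\St)$~\cite{GG2}, using work of Stukow~\cite{S} that depends in turn on the Nielsen realisation theorem~\cite{K}. This gives a second proof, and shows that $\Gamma_2(B_n(\St))$ contains $\quat$ for every even $n\geq 4$.

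The purpose of this note is to obtain this stronger form of the result without any of these tools. For even $n$, we simply rotate a symmetric configuration. For odd $n$, we observe that a copy of $\quat$ would fix a string, and that lifting it to $B_{n-1}$ would produce an element of order $2$.

Several of the ingredients have earlier sources. Polyhedral configurations are used to realise finite subgroups in~\cite[Section~3.2]{GG2}, by way of the mapping class group. Detecting $\pi_1(\SO)$ with three strings is the classical explanation of the Dirac string trick~\cite{Fa}; see also~\cite{SS} and~\cite[Section~6]{CP}. The fibration that we use is a variant of that of Fadell and Neuwirth~\cite{FaN}. Our commutator argument is close in spirit to the known fact that finite subgroups of $B_m$ modulo its full twist are cyclic~\cite[Section~4.2]{Be}, although we do not use that fact.

\begin{thm}[Gon\c{c}alves and Guaschi~\cite{GG1,GG2}]
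Let $n\geq 3$.
\begin{enumerate}[(a)]
\item For $n$ even, $\quat$ embeds in $\Gamma_2(B_n(\St))$, and hence in $B_n(\St)$.
\item For $n$ odd, $\quat$ does not embed in $B_n(\St)$.
\end{enumerate}
\end{thm}

\begin{proof}[\textsc{Proof}]
(a) Regard $\St[3]$ as the group of unit quaternions, and $\St$ as the unit sphere in the span of $i,j,k$. The right action $p\cdot q=q^{-1}pq$ of $\St[3]$ on this span is by rotations, and gives the usual double covering of $\SO$. We first show the following, for any $n\geq 3$:
\begin{equation}\tag{$*$}\label{eq:embed}
\text{if a subgroup $L$ of $\St[3]$ preserves some $X\in D_n(\St)$, then $L$ embeds in $B_n(\St)$.}
\end{equation}
Given $g\in L$, choose a path $\gamma$ in $\St[3]$ from $1$ to $g$, and let $\varphi(g)\in B_n(\St)$ be the class of the loop $X\cdot\gamma(t)$. As $\St[3]$ is simply connected, this class is independent of $\gamma$. If $\delta$ joins $1$ to $h\in L$, then $\gamma$ followed by $g\delta$ joins $1$ to $gh$, and $X\cdot g\delta(t)=X\cdot\delta(t)$. So $\varphi$ is a homomorphism.

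Suppose that $\varphi(g)=1$, and let $X=\{p_1,\ldots,p_n\}$. Then the lifted path $(p_1\cdot\gamma(t),\ldots,p_n\cdot\gamma(t))$ is a null-homotopic loop in $F_n(\St)$. Three distinct points of a sphere are never collinear. Applying the Gram--Schmidt process to $u_2-u_1$ and $u_3-u_1$ thus assigns a positively oriented orthonormal frame of $\R^3$ to each $(u_1,\ldots,u_n)\in F_n(\St)$, continuously and compatibly with rotations. The image of our loop is the null-homotopic loop $e\cdot\gamma(t)$, where $e$ is the frame of $(p_1,\ldots,p_n)$. Since $q\mapsto e\cdot q$ is a covering map from $\St[3]$ to the space of such frames, $\gamma$ is closed. Hence $g=1$, which proves~\eqref{eq:embed}.

Now let $L$ be the binary tetrahedral group, generated by $\quat$ and $\omega=\frac12(1+i+j+k)$. It acts on $\St$ as the group of the $12$ rotations of a regular tetrahedron. The vertices, face centres and edge midpoints give orbits of sizes $4$, $4$ and $6$, and the infinitely many other orbits are of size $12$. Every even $n\geq 4$ is obtained by adding a non-negative multiple of $12$ to one of
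\[
4,\quad 6,\quad 4+4,\quad 4+6,\quad 12,\quad 4+4+6.
\]
So some union of orbits has exactly $n$ points, and $L$ embeds in $B_n(\St)$ by~\eqref{eq:embed}. Finally, $\omega i\omega^{-1}=j$ and $\omega j\omega^{-1}=k$, so $[\omega,i]=k$ and $[\omega,j]=i$. Thus $\quat\subseteq\Gamma_2(L)$, and part~(a) follows.

\medskip

(b) Let $n$ be odd, and suppose that $\quat\subseteq B_n(\St)$. The orbits of $\quat$ on the basepoint $X$ have sizes $1$, $2$, $4$ or $8$, so $\quat$ fixes some $p\in X$. Set
\[
E=\{(Y,u) \mid u\in Y\in D_n(\St)\}.
\]
The first projection $E\to D_n(\St)$ is a covering, and identifies the group $G=\pi_1(E,(X,p))$ with the stabiliser of $p$. Hence $\quat\subseteq G$. The second projection $E\to\St$ is a fibre bundle (it is locally trivialised by rotations), with fibre $F=D_{n-1}(\St\setminus\{p\})\cong D_{n-1}(\R^2)$. We therefore have an exact sequence
\[
\pi_2(\St)\stackrel{\partial}{\longrightarrow} B_{n-1}\stackrel{\rho}{\longrightarrow} G\longrightarrow \pi_1(\St)=1.
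\]
As for any fibration, the image of $\partial$ is central. (The boundary map $\pi_2(E,F)\to\pi_1(F)$ carries the action of $\pi_1(F)$ to conjugation, and this action is trivial because the isomorphism $\pi_2(E,F)\to\pi_2(\St,p)$ is induced by a map that sends $F$ to a point.) So $\rho$ is surjective, and two elements with the same image under $\rho$ commute with the same elements of $B_{n-1}$.

Choose $x,y\in B_{n-1}$ with $\rho(x)=i$ and $\rho(y)=j$, and set $c=[x,y]$. The three elements $c$, $x^2$ and $y^2$ all have image $-1$. Hence $c\neq 1$, $c$ commutes with $x$, and $x^2$ commutes with $y$. Since $xyx^{-1}=cy$, we obtain
\[
y=x^2yx^{-2}=x(cy)x^{-1}=c^2y.
\]
So $c$ is of order $2$, which is impossible in $B_{n-1}$. This proves part~(b).
\end{proof}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The last step does not need the full theorem that $B_m$ is torsion free. Let $c\in B_m$ satisfy $c^2=1$. If $c$ exchanged two strings, deleting all of the others would give a non-trivial element of finite order in $B_2\cong\Z$. So $c$ belongs to the pure braid group $P_m$. Deleting the last string defines a homomorphism $P_m\to P_{m-1}$ whose kernel is free~\cite{A}, so $P_m$ is torsion free by induction, and $c=1$.

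\item Statement~\eqref{eq:embed} also yields the dicyclic subgroups announced in~\cite{GG1}. Let $n\geq 3$ and $\zeta=e^{\pi i/n}$. The subgroup $\langle\zeta,j\rangle$ of $\St[3]$ is dicyclic of order $4n$. It preserves the $n$-point set $\{\zeta^{2r}j \mid r\in\Z\}$, because $(\zeta^{2r}j)\cdot\zeta=\zeta^{2r-2}j$ and $(\zeta^{2r}j)\cdot j=\zeta^{-2r}j$. It therefore embeds in $B_n(\St)$.
\end{enumerate}
\end{rems}

\end{document}
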